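\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\edens}{\varepsilon}
\newcommand{\tdens}{\tau}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\title[Graphs with near-extreme constraints]{A short proof of emergence in graphs with near-extreme constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radin and Sadun proved that, for edge and triangle densities near the boundary of the feasible region and away from its cusps, the entropy-optimal graphon is unique, multipodal and analytic in the densities. We give a shorter proof that treats the flat boundary, the scallops and the upper boundary together. The triangle constraint is replaced by a penalty. Once the podes are located, the rest follows from strict concavity. We also recover the scaling laws, with explicit constants, and the distinctness of the phases.
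\end{abstract}

\maketitle

\section{Setting and results}

This paper concerns large graphs whose triangle density $t$ is almost as small, or almost as large, as their edge density $e$ allows. Such graphs are governed by the graphons of greatest entropy with densities $(e,t)$. Radin and Sadun \cite{RS3} determined these graphons and deduced that the model has infinitely many phases. We give a new proof of their results, which are Theorems \ref{thm:flat}--\ref{thm:top} below.

Our method is to fix $e$, leave $t$ free, and maximize entropy minus a large multiple of the triangle density. Section \ref{sec:multiplier} gives the variational equations for this problem and Section \ref{sec:podes} uses them to locate the podes. Section \ref{sec:concave} shows that the maximizer is unique. In Section \ref{sec:main} we vary the penalty to reach every $t$ near the boundary.

\subsection{Background}

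The feasible pairs $(e,t)$ form the Razborov triangle \cite{Raz}. It is bounded above by $t=e^{3/2}$, and below by a flat segment followed by infinitely many scallops. Pikhurko and Razborov \cite{PR} described the graphs on the lower boundary. The large deviation principle of Chatterjee and Varadhan \cite{CV} reduces the counting of graphs with given densities to the maximization of entropy over graphons \cite{RS1}. That problem was solved on the boundary in \cite{RS1,RS2}. A phase diagram for the interior was conjectured in \cite{KRRS1}, and parts of it near the \ER{} curve $t=e^3$ were established in \cite{KRRS2,NRS1,NRS2}. See \cite{LIKNY} for a recent application to upper tails.

\subsection{Relation to earlier work}

The only earlier proof we know is that of \cite{RS3}. We take three ideas from it: the \emph{worth} of a column, the use of worth to assign every vertex to a pode, and the use of rank to tell phases apart. All that we need about these is proved here. The simplification has two sources.

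First, with two constraints the Lagrange multipliers may fail to exist. In \cite{RS3} this requires a theory of singular maximizers, a proof for almost every $t$, and a second pass for the remaining $t$. Our only constraint is linear, so its multiplier always exists.

Second, \cite{RS3} proves exact multipodality by oscillation estimates, one for each kind of boundary, and then treats symmetry and analyticity by further arguments. Here multipodality comes from one application of Jensen's inequality. Uniqueness, symmetry, analyticity and the passage back to $t$ all come from one negative definite Hessian.

The penalized problem is the variational problem for the constrained exponential random graphs of Kenyon and Yin \cite{KY}; its limits for large penalty are discussed there and by Zhu \cite{Zhu}. Equation \eqref{eq:EL} is the usual Euler--Lagrange equation \cite{CD,RS1}, and adding vertices of a prescribed type is an old device going back to Zykov symmetrization. Comparison with a nearby multipodal graphon is also familiar in this subject \cite{KRRS2,NRS1}. The fact that the curvature of the entropy near $0$ outweighs the multiplier was used in the second variation computed near the flat boundary in \cite{RS1}.

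\subsection{Definitions}\label{sec:defs}

A \textbf{graphon} is a symmetric measurable function $g:[0,1]^2\to[0,1]$. We ignore null sets throughout, and we also regard $g$ as an integral operator on $L^2[0,1]$. Its \textbf{columns} are $g_x=g(x,\cdot)$, and we put $G(x,y)=\ip{g_x}{g_y}$. The edge density, triangle density and entropy of $g$ are
\[
\edens(g)=\iint g,\qquad \tdens(g)=\iint gG,\qquad S(g)=\iint H(g),
\]
where $H(u)=-u\ln u-(1-u)\ln(1-u)$. Since $H'(u)=\ln\frac{1-u}{u}$ and $H''(u)=-\frac1{u(1-u)}\le-4$,
\begin{equation}\label{eq:tangent}
H(u)\le H(v)+H'(v)(u-v)-2(u-v)^2\qquad(0<v<1).
\end{equation}
If a function $f$ has mean $\bar f$ and takes values in an interval where $H''\le -M$, then Jensen's inequality for $H(u)+Mu^2/2$ gives
\begin{equation}\label{eq:jensen}
\int \big(H(\bar f)-H(f)\big)\ge \frac M2\int (f-\bar f)^2 .
\end{equation}

A \textbf{relabeling} of $g$ is a graphon $g(\sigma x,\sigma y)$ with $\sigma$ a measure-preserving bijection. The cut distance between $f$ and $g$ is the infimum, over relabelings of $g$, of $\sup_{X,Y}|\int_{X\times Y}(f-g)|$. Identifying graphons at distance zero gives the space of \textbf{reduced graphons}. This space is compact, all subgraph densities are continuous on it \cite{Lov}, and $S$ is upper semicontinuous on it \cite[Lemma 2.1]{CV}.

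The \textbf{Boltzmann entropy} $\B(e,t)$ is the maximum of $S(g)$ subject to $\edens(g)=e$ and $\tdens(g)=t$. Graphons attaining it are \textbf{optimal}. A \textbf{phase} is a connected open set of pairs $(e,t)$ on which the optimal reduced graphon is unique and all its subgraph densities are analytic in $(e,t)$.

A graphon is \textbf{$k$-podal} if $[0,1]$ has a partition into $k$ \textbf{podes} such that the graphon is constant on each \textbf{block}, that is, on each product of two podes. Its parameters are the widths of the podes and the values on the blocks. It has \textbf{$(n,2)$ symmetry} if $k=n+2$ and its parameters are unchanged by permuting the first $n$ podes or exchanging the last two. When $n=0$ it is called \textbf{symmetric bipodal}.

We divide the boundary of the Razborov triangle, minus its corners and cusps, into \textbf{arcs}. Each arc carries an extreme triangle density $t_0(e)$ and a graphon $g_{0,e}$ with podes $I_1,\dots,I_k$.

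\smallskip
\noindent\emph{The $n$th lower arc, $n\ge0$.} Here $\frac n{n+1}<e<\frac{n+1}{n+2}$ and $k=n+2$. The first $n$ podes have width $c$, and the two \emph{small} podes have width $b=(1-nc)/2$. The graphon is $0$ on the diagonal blocks, $p\in(0,1)$ between the small podes, and $1$ elsewhere. For $n=0$ (the flat segment), $b=1/2$, $p=2e$ and $nc$ means $0$. For $n\ge1$ (the scallops),
\begin{equation}\label{eq:cbp}
c=\frac{1+\sqrt{1-\frac{n+2}{n+1}e}}{n+2},\qquad b<c<2b,\qquad pb^2=c(2b-c).
\end{equation}

\noindent\emph{The top arc.} Here $0<e<1$, $k=2$ and $|I_1|=\sqrt e$. The graphon is $1$ on $I_1\times I_1$ and $0$ elsewhere.

\smallskip
Besides the general facts on reduced graphons, we quote only the following result about the boundary itself, which is also the starting point of \cite{RS3}.

\smallskip
\noindent\textbf{Boundary theorem} (\cite{Raz,PR}, \cite[Theorems 4.1 and 4.2]{RS1}, \cite[Theorem 6.1]{RS2}). \emph{Among graphons of edge density $e$, the value $t_0(e)=\tdens(g_{0,e})$ is the least triangle density on a lower arc and the greatest on the top arc. The unique optimal reduced graphon at $(e,t_0(e))$ is $g_{0,e}$.}

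\subsection{Statement of results}

The following four theorems are due to Radin and Sadun \cite{RS3}.

\begin{theorem}\label{thm:flat}
If $0<e<1/2$ and $t>0$ is small enough, then the optimal reduced graphon is unique and symmetric bipodal. Its parameters are analytic in $(e,t)$.
\end{theorem}

\begin{theorem}\label{thm:scallop}
If $n\ge1$, $\frac n{n+1}<e<\frac{n+1}{n+2}$ and $t-t_0(e)>0$ is small enough, then the optimal reduced graphon is unique and $(n+2)$-podal with $(n,2)$ symmetry. Its parameters are analytic in $(e,t)$.
\end{theorem}

\begin{theorem}\label{thm:distinct}
The phases along different lower arcs have different symmetries, and none of them is an analytic continuation of another.
\end{theorem}

\begin{theorem}\label{thm:top}
If $0<e<1$ and $e^{3/2}-t>0$ is small enough, then the optimal reduced graphon is unique and bipodal. Its parameters are analytic in $(e,t)$.
\end{theorem}

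Theorems \ref{thm:flat}, \ref{thm:scallop} and \ref{thm:top} are contained in Theorem \ref{thm:main}, which also gives the scaling laws of \cite{RS3}.

\section{The penalized problem and the worth of a column}\label{sec:multiplier}

For $e\in(0,1)$ and real $\beta$, a \textbf{$\beta$-maximizer} is a graphon that maximizes
\[
F_\beta(g)=S(g)-\tfrac\beta3\,\tdens(g)
\]
among graphons of edge density $e$. One exists by compactness and semicontinuity.

\begin{lemma}\label{lem:EL}
If $g$ is a $\beta$-maximizer, then $g$ is bounded away from $0$ and $1$, and for some real $\alpha$,
\begin{equation}\label{eq:EL}
H'(g(x,y))=\alpha+\beta G(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\alpha$ so that $f=1/(1+\exp(\alpha+\beta G))$ has edge density $e$. Then $H'(f)=\alpha+\beta G$, so \eqref{eq:tangent} gives $S(f)-S(g)\ge\beta\iint G(f-g)+2\|f-g\|_2^2$. By the concavity of $S$, for $0<s<1$,
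\begin{align*}
0\ge F_\beta(g+s(f-g))-F_\beta(g)&\ge s\big(S(f)-S(g)\big)-s\beta\iint G(f-g)+O(s^2)\\
&\ge 2s\|f-g\|_2^2+O(s^2).
\end{align*}
Hence $g=f$.
\end{proof}

Following \cite{RS3}, define the \textbf{worth} of a measurable $C:[0,1]\to[0,1]$ by
\[
W(C)=2\int\big(H(C)-\alpha C\big)-\beta\ip{C}{gC}.
\]

\begin{lemma}\label{lem:worth}
Almost every column of a $\beta$-maximizer maximizes $W$.
\end{lemma}

\begin{proof}
Let $\overline W=\int W(g_x)\,dx=2S(g)-2\alpha e-\beta\tdens(g)$. It suffices to show that $W(C)\le\overline W$ for every $C$. Shrink the graphon $g+r$, where $r$ is a small constant, onto a vertex set of measure $1-s$. Add a set of measure $s$ of new vertices, with column $C$ and with no edges among themselves. The value of $F_\beta-\alpha\edens$ on the result is
\begin{align*}
L(s,r)={}&(1-s)^2\big(S(g+r)-\alpha(e+r)\big)+2s(1-s)\int\big(H(C)-\alpha C\big)\\
&-\tfrac\beta3(1-s)^3\tdens(g+r)-\beta s(1-s)^2\ip{C}{(g+r)C}.
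\end{align*}
This is smooth near $(0,0)$. There $\partial_sL=W(C)-\overline W$, and $\partial_rL=0$ by \eqref{eq:EL}. A choice $r=O(s)$ keeps the edge density equal to $e$, and then $L(s,r)\le L(0,0)$ for small $s>0$. Thus $W(C)\le\overline W$.
\end{proof}

\section{Locating the podes}\label{sec:podes}

\subsection{Strategy and notation}

Fix an arc and an edge density $e_0$ on it. From now on $\beta>0$ on a lower arc and $\beta<0$ on the top arc. Write $g_0=g_{0,e_0}$. The symbols $I_i,b,c,p$ refer to $g_0$, and $C_i$ is the column of $g_0$ on $I_i$. A block is \textbf{stiff} if $g_0$ is $0$ or $1$ there. The only other blocks are the two \textbf{soft} ones between the small podes.

Consider any sequence of $\beta$-maximizers $g$ with $e\to e_0$ and $|\beta|\to\infty$. Limits and error terms refer to this sequence, and are uniform in the points $x,y$ and the functions $C$. We show first that most columns of $g$ are close to columns of $g_0$, and then that all are.

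\subsection{Approximate podes}

\begin{lemma}\label{lem:L2}
We have $0\le\beta(\tdens(g)-t_0(e))\le3\ln2$. After relabeling, $\|g-g_0\|_2\to0$.
\end{lemma}

\begin{proof}
Since $F_\beta(g)\ge F_\beta(g_{0,e})$, and by our choice of the sign of $\beta$,
\[
\ln 2\ge S(g)-S(g_{0,e})\ge\tfrac\beta3\big(\tdens(g)-t_0(e)\big)\ge0 .
\]
So every limit point of the sequence in cut distance has densities $(e_0,t_0(e_0))$ and entropy at least $S(g_0)$. By the boundary theorem the sequence converges to $g_0$. After relabeling, the averages of $g$ over the blocks $I_i\times I_j$ form a graphon $\bar g$ that tends uniformly to $g_0$. By \eqref{eq:jensen},
\[
2\|g-\bar g\|_2^2\le S(\bar g)-S(g)\le S(\bar g)-S(g_{0,e})\to0.\qedhere
\]
\end{proof}

Call $x\in I_i$ \textbf{typical} if $\|g_x-C_i\|_1\le\|g-g_0\|_1^{1/2}$. By Markov's inequality, the other points form a set of measure $o(1)$. We claim that
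\begin{equation}\label{eq:lambda}
-\alpha/\beta\to\lambda,\qquad\text{where }\lambda=
\begin{cases}nc&\text{on the $n$th lower arc},\\ \sqrt{e_0}/2&\text{on the top arc}.\end{cases}
\end{equation}
On a lower arc, choose typical $x\in I_{n+1}$ and $y\in I_{n+2}$ with $g(x,y)\to p$. Then $G(x,y)\to nc$, and \eqref{eq:EL} gives the claim. On the top arc, typical columns from $I_1$ and $I_2$ have equal worth. Dividing by $\beta$ gives $e_0+2(\alpha/\beta)(\sqrt{e_0}+o(1))=o(1)$, which again gives the claim.

Put $\Gamma_{ij}=\ip{C_i}{C_j}-\lambda$. On the stiff blocks of a lower arc,
\[
\Gamma_{ij}=\begin{cases}
2b-c>0,& i=j\le n,\\
2b-2c<0,& i<j\le n,\\
pb-c<0,& i\le n<j,\\
p^2b>0,& i=j>n.
\end{cases}
\]
On the top arc, $\Gamma_{11}=\sqrt{e_0}/2$ and $\Gamma_{12}=\Gamma_{22}=-\sqrt{e_0}/2$. In every case $\beta\Gamma_{ij}$ is positive where $g_0=0$ and negative where $g_0=1$, and $\gamma_{ij}=|\Gamma_{ij}|$ lies in $(0,1)$.

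Suppose that $g_x$ and $g_y$ are $o(1)$-close in $L^1$ to $C_i$ and $C_j$. Then \eqref{eq:EL} reads $H'(g(x,y))=\beta(\Gamma_{ij}+o(1))$. If $I_i\times I_j$ is stiff and $g_0^{ij}$ is the value of $g_0$ there, it follows that
\begin{equation}\label{eq:stiff}
|g(x,y)-g_0^{ij}|=\exp\big(-(\gamma_{ij}+o(1))|\beta|\big).
\end{equation}

\subsection{Classifying all the columns}

\begin{proposition}\label{prop:columns}
There is a partition $J_1,\dots,J_k$ of $[0,1]$ such that $|J_i\triangle I_i|\to0$ and $\|g_x-C_i\|_1=o(1)$ for all $x\in J_i$. In particular, \eqref{eq:stiff} holds throughout every stiff block $J_i\times J_j$.
\end{proposition}

\begin{proof}
It is enough to show that each column is $o(1)$-close to some $C_i$, since the $C_i$ are distinct and most points are typical. By Lemma \ref{lem:L2} and \eqref{eq:lambda},
\[
W(C)=-\beta\big(Q(C)+o(1)\big),\qquad Q(C)=\ip{C}{g_0C}-2\lambda\int C .
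\]
All columns have the same worth as a typical column from $I_k$. Hence
\begin{equation}\label{eq:Q}
Q(g_x)-Q(C_k)=o(1)\qquad\text{for all }x.
\end{equation}

\emph{The top arc.} With $v=\int_{I_1}g_x$ and $w=\int_{I_2}g_x$, equation \eqref{eq:Q} says that $v(\sqrt{e_0}-v)+\sqrt{e_0}\,w=o(1)$. Both terms are nonnegative, so $g_x$ is close to $C_1=\one_{I_1}$ or to $C_2=0$.

\smallskip
\emph{A lower arc: the first $n$ podes.} Attach to $C$ the coordinates
\[
z_i=\int_{I_i}(1-C)\quad(i\le n),\qquad v=\int_{I_{n+1}}C,\qquad w=\int_{I_{n+2}}C,
\]
which range over the box $[0,c]^n\times[0,b]^2$. Expanding $Q$ gives $Q(C)-Q(C_k)=2P$, where
\[
P=\sum_{i<j}z_iz_j+(c-v-w)\sum_iz_i+pvw .
\]
Consider a vertex of the box at which exactly $\ell$ of the $z_i$ equal $c$.
\begin{itemize}
\item If $\ell=0$, then $P=pvw$.
\item If $\ell\ge1$ and $vw=0$, then $P>0$ because $b<c$.
\item If $\ell\ge1$ and $v=w=b$, then $P=(\ell-1)c\,(\ell c/2+c-2b)$ by \eqref{eq:cbp}. This vanishes for $\ell=1$ and is positive for $\ell\ge2$.
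\end{itemize}
Since $P$ is affine in each variable, its value in the relative interior of a face is an average, with positive weights, of its values at the vertices of that face. So the zero set of $P$ consists of $n$ isolated vertices, which correspond to $C_1,\dots,C_n$, and the set $\{z_1=\dots=z_n=0,\ vw=0\}$.

By \eqref{eq:Q} and the compactness of the box, the coordinates of every $g_x$ are within $o(1)$ of this zero set. We can therefore partition $[0,1]$ into sets $J_1,\dots,J_n,R$, with $\|g_x-C_i\|_1=o(1)$ for $x\in J_i$, and with all $z_i=o(1)$ and $\min(v,w)=o(1)$ for $x\in R$. Looking at typical points shows that $R$ differs from $I_{n+1}\cup I_{n+2}$ by a set of measure $o(1)$. If $x\in R$ and $y\in J_i$, then
\[
G(x,y)-\lambda=v+w-c+o(1)\le b-c+o(1).
\]
So by \eqref{eq:EL}, $1-g$ is exponentially small in $\beta$ on $R\times R^c$.

\smallskip
\emph{A lower arc: the small podes.} Put $\phi(u)=H(u)-au$, where $a=\alpha+\beta|R^c|$. If $1-C$ is exponentially small on $R^c$, then the last estimate and $\alpha=O(\beta)$ give
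\begin{equation}\label{eq:reduced}
W(C)=W(\one_{R^c})+2\int_R\phi(C)-\beta\iint_{R\times R}C(y)C(z)g(y,z)+o(1).
\end{equation}
Let $J_{n+1}$ be the set of $x\in R$ with $v\le w$, and let $J_{n+2}=R\setminus J_{n+1}$. By symmetry it suffices to treat $x\in J_{n+1}$, for which $v=o(1)$.

Let $Y\subset R$ be the set of typical points of $I_{n+2}$. For a constant $u\in[0,1]$, apply \eqref{eq:reduced} to both sides of the inequality $W(\one_{R^c}+u\one_Y)\le W(g_x)$. On the left the double integral contributes $o(1)$, because $g$ is exponentially small on $Y\times Y$ by \eqref{eq:stiff}. On the right it can be dropped, because of its sign. Also $\int_{I_{n+1}}\phi(g_x)=o(1+|a|)$, because $v=o(1)$. Hence
\begin{equation}\label{eq:test}
b\,\phi(u)\le\int_{I_{n+2}}\phi(g_x)+o(1+|a|)\qquad(x\in J_{n+1},\ 0\le u\le1).
\end{equation}
For typical $x\in I_{n+1}$ this says that $\phi(u)\le\phi(p)+o(1+|a|)$. The choices $u=0$ and $u=1$ show that $a$ is bounded. For any limit point $a_*$ of $a$, the function $H(u)-a_*u$ is then maximal at $u=p$. Thus $a\to H'(p)$, and \eqref{eq:tangent} gives $\phi(u)\le\phi(p)-2(u-p)^2+o(1)$ uniformly in $u$.

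Now \eqref{eq:test} with $u=p$ yields $\int_{I_{n+2}}(g_x-p)^2=o(1)$ for every $x\in J_{n+1}$. Since $v$ and the $z_i$ are $o(1)$, we have $\|g_x-C_{n+1}\|_1=o(1)$.
\end{proof}

\section{Concavity}\label{sec:concave}

Fix a positive $\kappa$ smaller than all the $\gamma_{ij}$, and put $\eta_*=\exp(-\kappa|\beta|)$. Far enough along the sequence, Proposition \ref{prop:columns} gives
\begin{equation}\label{eq:box}
\exp(-|\beta|)<|g-g_0^{ij}|<\eta_*\qquad\text{on every stiff block }J_i\times J_j.
\end{equation}
On these blocks $H''(g)\le-1/\eta_*$. Both arguments in this section rest on the fact that $\beta^2\eta_*\to0$.

\subsection{Exact multipodality}

\begin{lemma}\label{lem:podal}
Far enough along the sequence, $g$ is constant on each block $J_i\times J_j$.
\end{lemma}

\begin{proof}
Let $\bar g$ be obtained by averaging $g$ over each of these blocks; it has edge density $e$. Write $h=g-\bar g=h_1+h_2$, with $h_1$ supported on the stiff blocks and $h_2$ on the soft ones. By \eqref{eq:jensen},
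\[
S(\bar g)-S(g)\ge\frac1{2\eta_*}\|h_1\|_2^2+2\|h_2\|_2^2 .
\]
In the expansion of $\tdens(\bar g+h)$ the term linear in $h$ vanishes, since $h$ has mean zero on each block. So, with $f=(2\bar g+g)/3$,
\[
\tfrac13\big(\tdens(g)-\tdens(\bar g)\big)=\iiint f(x,y)\,h(x,z)\,h(y,z)\,dx\,dy\,dz .
\]
We have $0\le f\le1$. If $(x,z)$ and $(y,z)$ both lie in soft blocks, then $x$ and $y$ lie in the same small pode, and so $f(x,y)\le\eta_*$. By Cauchy--Schwarz,
\[
F_\beta(\bar g)-F_\beta(g)\ge\Big(\frac1{2\eta_*}-|\beta|\Big)\|h_1\|_2^2-2|\beta|\,\|h_1\|_2\|h_2\|_2+\big(2-|\beta|\eta_*\big)\|h_2\|_2^2 .
\]
This quadratic form is positive definite once $\beta^2\eta_*$ is small. The left side is at most $0$, so $h=0$.
\end{proof}

\subsection{Uniqueness and symmetry}

Describe a $k$-podal graphon near $g_0$ by its widths $c_1,\dots,c_k$, the distances $\eta_{ij}$ $(i\le j)$ of its stiff values from $g_0^{ij}$, and, on a lower arc, its soft value $q$. We use the edge constraint to eliminate one parameter.
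\begin{itemize}
\item On a lower arc we eliminate $q$, in which the constraint is linear. Let $\xi$ be the vector of widths, which ranges over the hyperplane $\sum c_i=1$, and let $\xi_0$ be its value for $g_0$.
\item On the top arc we eliminate $c_1=1-c_2$ by the implicit function theorem, using $\partial\edens/\partial c_1=2\sqrt{e_0}$ at $g_0$. There is then no variable $\xi$.
\end{itemize}
In these coordinates,
\[
\tdens=T(\xi,\eta),\qquad S=S_1(\xi,\eta)+\sum_{\text{stiff},\ i\le j}A_{ij}(\xi,\eta)H(\eta_{ij}).
\]
Here $S_1$ is the entropy of the soft blocks, and the area $A_{ij}>0$ is $c_i^2$ or $2c_ic_j$. The functions $T$, $S_1$ and $A_{ij}$ are analytic in $(e,\xi,\eta)$ near $(e_0,\xi_0,0)$. For $\rho>0$, let $\Omega$ be the convex open set
\[
\|\xi-\xi_0\|_\infty<\rho,\qquad\exp(-|\beta|)<\eta_{ij}<\eta_* .
\]

\begin{lemma}\label{lem:hessian}
There is a $\rho>0$ such that, for $e$ near $e_0$ and $|\beta|$ large, the Hessian of $F_\beta$ is negative definite throughout $\Omega$.
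\end{lemma}

\begin{proof}
We write $\mu$ for positive constants that depend only on $e_0$. We begin with a lower arc and $\eta=0$. As coordinates for $\xi$ take $\mathbf c=(c_1,\dots,c_n)$ and $\omega=(c_{n+1}-c_{n+2})/2$. Put $r=1-\sum c_i$, with sums over $i\le n$. The soft blocks have total area $A=r^2/2-2\omega^2$ and carry edge mass $m=Aq=e-1+r^2+\sum c_i^2$. Thus
\begin{equation}\label{eq:S1}
S_1=A\,H(m/A),\qquad\frac{\partial S_1}{\partial A}=-\ln(1-q),\qquad\frac{\partial S_1}{\partial m}=H'(q).
\end{equation}
The triangles are those of the complete multipartite graphon with parts $c_1,\dots,c_n,r$, together with those that use a soft edge. So
\begin{align*}
T&=1-3\Big(r^2+\sum c_i^2\Big)+2\Big(r^3+\sum c_i^3\Big)+3(1-r)m\\
&=1-3(1-r)(1-e)-3r\sum c_i^2+2\sum c_i^3-r^3,
\end{align*}
which does not depend on $\omega$. At $g_0$ we find $\partial_\omega^2S_1=4\ln(1-p)<0$, and the second derivative of $T$ in the direction $\dot{\mathbf c}$ is
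\begin{equation}\label{eq:T2}
12(c-b)\Big(|\dot{\mathbf c}|^2+\big(\textstyle\sum\dot c_i\big)^2\Big).
\end{equation}
Fix $\rho$ small. By continuity, for $e$ near $e_0$ and $\|\xi-\xi_0\|_\infty<\rho$, the Hessian of $S_1-\beta T/3$ in $\xi$ at $\eta=0$ is at most
\[
-\mu\beta|\dot{\mathbf c}|^2+O\big(|\dot{\mathbf c}|^2+|\dot{\mathbf c}||\dot\omega|\big)-\mu\,\dot\omega^2 .
\]
For large $\beta$ this is at most $-\mu|\dot\xi|^2$, with a smaller $\mu$.

Now take a point of $\Omega$, on any arc. There $H(\eta_{ij})=O(|\beta|\eta_*)$, $H'(\eta_{ij})=O(|\beta|)$ and $H''(\eta_{ij})\le-1/\eta_*$. The second derivatives of $F_\beta$ in $\xi$ differ from those just estimated by $O(|\beta|\eta_*)$. All other second derivatives are $O(|\beta|)$, apart from the diagonal terms $A_{ij}H''(\eta_{ij})$. The Hessian is therefore at most
\[
-\big(\mu-O(|\beta|\eta_*)\big)|\dot\xi|^2+O(|\beta|)\,|\dot\xi||\dot\eta|-\big(\mu/\eta_*-O(|\beta|)\big)|\dot\eta|^2 ,
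\]
which is negative definite once $\beta^2\eta_*$ is small.
\end{proof}

\begin{proposition}\label{prop:unique}
There are an open interval $E\ni e_0$ and a number $\beta_0$ such that, for $e\in E$ and $|\beta|>\beta_0$, the $\beta$-maximizer is unique up to relabeling. It is $k$-podal, with parameters in $\Omega$ that are analytic in $(e,\beta)$. On the $n$th lower arc it has $(n,2)$ symmetry.
\end{proposition}

\begin{proof}
For suitable $E$ and $\beta_0$, every $\beta$-maximizer is $k$-podal with parameters in $\Omega$. Otherwise a sequence of exceptions would contradict Proposition \ref{prop:columns}, \eqref{eq:box} and Lemma \ref{lem:podal}. These parameters form a critical point of $F_\beta$, and by Lemma \ref{lem:hessian} the convex set $\Omega$ contains at most one critical point. This proves uniqueness.

On a lower arc, permuting the first $n$ podes or exchanging the last two preserves $\Omega$ and $F_\beta$, and so fixes the critical point. Finally, the Hessian is invertible, so the implicit function theorem continues the critical point analytically to nearby $(e,\beta)$. The continuation stays in $\Omega$, and is therefore the maximizer.
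\end{proof}

\section{Proof of Theorems \ref{thm:flat}, \ref{thm:scallop} and \ref{thm:top}}\label{sec:main}

We prove a quantitative statement that includes all three. Let $\Delta t$ be $t-t_0(e)$ on a lower arc and $t_0(e)-t$ on the top arc, and let $\Delta\B=\B(e,t)-\B(e,t_0(e))$. We write $\sim$ when a ratio tends to $1$.

\begin{theorem}\label{thm:main}
Each arc has a positive continuous function $\Delta_*(e)$ with the following property. On the band $0<\Delta t<\Delta_*(e)$, the optimal graphon is unique up to relabeling and is $k$-podal, with parameters analytic in $(e,t)$. On the $n$th lower arc it has $(n,2)$ symmetry. It satisfies \eqref{eq:EL} with $\beta=3\,\partial\B/\partial t$.

For fixed $e$ and $\Delta t\to0$, its parameters tend to those of $g_{0,e}$, its stiff values obey \eqref{eq:stiff}, and the following hold.
\begin{enumerate}
\item With $\gamma=2e^2$ on the flat segment and $\gamma=\sqrt e/2$ on the top arc,
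\[
|\beta|\sim\frac1\gamma\ln\frac1{\Delta t},\qquad\Delta\B\sim\frac{\Delta t}{3\gamma}\ln\frac1{\Delta t}.
\]
\item On the $n$th scallop, $\beta\sim3K/(2\sqrt{\Delta t})$ and $\Delta\B\sim K\sqrt{\Delta t}$, where
\[
K=\Big((c-b)\ln\frac1{1-p}+(2b-c)\ln\frac1p\Big)\sqrt{\frac{2n}{3(n+1)(c-b)}}>0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{From $\beta$ to $t$.} Let $t(e,\beta)$ be the triangle density of the maximizer in Proposition \ref{prop:unique}. At the critical point $\nabla S=\frac\beta3\nabla T$, and in particular
\begin{equation}\label{eq:crit}
\frac\beta3\,\frac{\partial T}{\partial\eta_{ij}}=A_{ij}H'(\eta_{ij})+O(1).
\end{equation}
After increasing $\beta_0$, the right side is positive, so $\nabla T\ne0$. Differentiating the critical point equation in $\beta$ now gives
\[
\frac{\partial t}{\partial\beta}=\frac13\,\nabla T\cdot(\nabla^2F_\beta)^{-1}\nabla T<0 .
\]
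By Lemma \ref{lem:L2}, $t(e,\beta)\to t_0(e)$ as $|\beta|\to\infty$. Hence $(e,\beta)\mapsto(e,t(e,\beta))$ maps $E\times\{|\beta|>\beta_0+1\}$ bijectively, with analytic inverse, onto a band $\{e\in E,\ 0<\Delta t<\Delta_E(e)\}$ with $\Delta_E$ positive and continuous.

On graphons with densities $(e,t(e,\beta))$, the functionals $S$ and $F_\beta$ differ by a constant, and the $\beta$-maximizer is one of these graphons. So the optimal graphons are exactly the $\beta$-maximizers, and Proposition \ref{prop:unique} describes them. Since $e_0$ was arbitrary, a partition of unity combines the functions $\Delta_E$ into $\Delta_*$.

The equation $\nabla S=\frac\beta3\nabla T$ also gives $\partial\B/\partial t=\beta/3$. Now fix $e=e_0$ and let $\Delta t\to0$, so that $|\beta|\to\infty$. By Section \ref{sec:podes}, the parameters converge to those of $g_0$ and \eqref{eq:stiff} holds. In particular $\Delta\B\to0$, so the estimates for $\Delta\B$ follow by integrating those for $\beta$.

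\smallskip
\emph{The flat segment and the top arc.} Only $\eta$ varies, since on the flat segment symmetry forces $\xi=\xi_0$. All the $\gamma_{ij}$ equal $\gamma$, so $H'(\eta_{ij})\sim\gamma|\beta|$. By \eqref{eq:crit}, $\partial T/\partial\eta_{ij}=3\gamma A_{ij}\operatorname{sgn}\beta$ at $g_0$. Therefore
\[
\Delta t\sim3\gamma\sum A_{ij}\eta_{ij}=\exp\big(-(\gamma+o(1))|\beta|\big),
\]
which proves (1).

\smallskip
\emph{The scallops.} By symmetry, $\omega=0$ and $c_1=\dots=c_n=c+s$ for some $s\to0$. Regard $S_1$ and $T$ at $\eta=0$ as functions of $s$. We have $T'(0)=0$, because $g_0$ minimizes the triangle density, and $T''(0)=12n(n+1)(c-b)$ by \eqref{eq:T2}. Since $A'(0)=-2nb$ and $m'(0)=2n(c-2b)$, equation \eqref{eq:S1} gives
\[
S_1'(0)=2n\big((c-b)\ln(1-p)+(2b-c)\ln p\big)<0 .
\]
Criticality in $s$ says that $\frac\beta3T'(s)=S_1'(s)+O(\beta\eta_*)$, so $\beta s\to3S_1'(0)/T''(0)$. Consequently
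\[
\Delta t=T(s)-T(0)+O(\eta_*)\sim\frac{9\,S_1'(0)^2}{2\,T''(0)\,\beta^2}=\Big(\frac{3K}{2\beta}\Big)^2,
\]
which proves (2).
\end{proof}

\section{Proof of Theorem \ref{thm:distinct}}

Let $U_n$ be the band of Theorem \ref{thm:main} along the $n$th lower arc. It is open and connected. Subgraph densities are polynomials in the parameters, so $U_n$ is a phase. Its symmetry type $(n,2)$ is different for each $n$. To rule out analytic continuation we use rank, as in \cite{RS3}.

On $U_n$ the optimal graphon has rank at most $n+2$. Near the arc its rank is exactly $n+2$, because the matrix $(g_0^{ij})$ of block values of $g_0$ is invertible. Indeed, let $x$ be a null vector of this matrix, with coordinate sum $s$. The first $n$ rows give $x_1=\dots=x_n=s$, and the last two give $x_{n+1}=x_{n+2}=-ns/p$. Summing, $s=ns(1-2/p)$, so $s=0$ and $x=0$.

Let $\Theta_n$ be the elementary symmetric function of degree $n+2$ in the fourth powers of the eigenvalues of a graphon. It is positive exactly when the rank is at least $n+2$. The sum of the $4j$th powers of the eigenvalues is the density of the cycle of length $4j$. By Newton's identities, $\Theta_n$ is therefore a polynomial in subgraph densities.

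If $n'<n$, then $\Theta_n$ vanishes on $U_{n'}$, and this identity persists under any analytic continuation of the subgraph densities. But $\Theta_n$ is analytic and not identically zero on the connected set $U_n$, so it vanishes on no open subset of $U_n$. Thus no analytic continuation leads from $U_{n'}$ to $U_n$, and no phase meets both. \qed

\section{Exponential random graphs}

Kenyon and Yin \cite{KY} showed that an exponential random graph conditioned on its edge density concentrates near the maximizers of the corresponding penalized functional. For the edge-triangle model these are our $\beta$-maximizers. Proposition \ref{prop:unique} thus identifies the typical graph in that ensemble for large $|\beta|$, and the proof of Theorem \ref{thm:main} shows that the ensemble reaches every point of the bands. By contrast, the unconditioned model reaches no point sufficiently close to a given interior point of a scallop or of the top arc \cite{RS3}. The obstruction there comes from competitors with a different edge density, which fixing $e$ removes.

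\end{document}
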